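\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Double exponential regularity bounds for the MHD equations\\ via the velocity and the total pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai and Zhang proved a triple exponential bound for solutions of the three-dimensional MHD equations whose velocity and magnetic field stay bounded in $L^3$. We prove a double exponential bound under a weaker hypothesis, which involves no norm of the magnetic field after the initial time. It is enough that the velocity be bounded in $L^3$ and the positive part of the total pressure in $L^{3/2}$. These two norms therefore grow at a double logarithmic rate along a sequence of times approaching a singularity. Under weak-type bounds, the estimate is singly exponential in the norms at the time of observation, and the blow-up rate is logarithmic. The proof combines Carleman inequalities with a monotonicity formula for the Maxwell stress and the dissipation of thin flux tubes.

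\medskip
\emph{Key words}: MHD equations; Quantitative regularity; Blow-up rate; Total pressure; Monotonicity formula; Carleman inequalities.

\medskip
\emph{Mathematics Subject Classification}: 35B44, 35B65, 35Q35, 76W05.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This article concerns the size of solutions of the incompressible magnetohydrodynamic (MHD) equations that obey a scale-invariant bound. The equations, posed in $\R^3$, are
\begin{equation}\label{mhd}
\begin{cases}
\partial_tv-\Delta v+(v\cdot\nabla)v+\nabla\Pi=(H\cdot\nabla)H,\\
\partial_tH-\Delta H+(v\cdot\nabla)H-(H\cdot\nabla)v=0,\\
\dv v=\dv H=0.
\end{cases}
\end{equation}
Here $v$ is the velocity of a conducting fluid and $H$ is the magnetic field. The total pressure $\Pi$ is the sum of the fluid pressure and $|H|^2/2$. We write $U=(v,H)$. A solution is called \emph{classical} if it is smooth and all derivatives of $U$ and $\Pi$ lie in $L^\infty_tL^2_x$ on compact time intervals. For such a solution
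\begin{equation}\label{press}
\Pi=\Delta^{-1}\partial_i\partial_j(H_iH_j-v_iv_j).
\end{equation}
The system is invariant under
\begin{equation}\label{scale}
U\mapsto\lambda U(\lambda^2t,\lambda x),\qquad \Pi\mapsto\lambda^2\Pi(\lambda^2t,\lambda x).
\end{equation}
The case $H=0$ is the Navier--Stokes system, which we discuss first.

\subsection{Research progress on the Navier--Stokes equations}

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed that a solution bounded in $L^3$ cannot blow up. Tao \cite{Tao} made this quantitative: if the $L^3$ norm is at most $A$ during a unit of time, then the solution is bounded by $\exp\exp\exp(A^C)$ at the end of that time. He transfers a concentration of vorticity to the final time by two Carleman inequalities and then sums over scales. One exponential comes from locating a region where the solution is regular, one from the Carleman inequalities, and one from the summation.

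Palasek \cite{Pal} removed one exponential for axisymmetric solutions. Liu and Meng \cite{LM} recently removed it in general and obtained the bound $\exp\exp(CA^{805})$. They start the Carleman argument at an outermost point of concentration, which has a regular slab next to it. Barker and Prange \cite{BP} proved that $\int|v|^3\,dx$ grows logarithmically at a singularity if the $L^{3,\infty}$ norm stays bounded. In another direction, Seregin and \v Sver\'ak \cite{SS} derived regularity from one-sided bounds on the pressure.

\subsection{Formulation of main results}

For \eqref{mhd}, the non-endpoint Serrin criteria need only be imposed on the velocity \cite{HX1,Zhou}. Whether this is so at the endpoint $L^\infty_tL^3_x$ is an open question, see \cite{Wang}. Mahalov, Nicolaenko and Shilkin \cite{MNS} proved regularity when both $v$ and $H$ lie in this space. Wang and Zhang \cite{WZ1} relaxed the assumption on $H$ to a bound in $BMO^{-1}$, with $H(t)\in VMO^{-1}$ for each $t$. Neustupa and Yang \cite{NY} obtained criteria in terms of the negative part of the fluid pressure, or the positive part of $\Pi+|v|^2/2$, in an Orlicz class logarithmically smaller than $L^{3/2}$. All these results are qualitative. The quantitative theorem is due to Lai and Zhang \cite{LZ}: for large $A$, a classical solution on $[-1,1]$ satisfies
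\begin{equation}\label{LZ}
\|(v,H)\|_{L^\infty_tL^3_x}\le A\quad\Longrightarrow\quad |\nabla^j(v,H)|\le\exp\exp\exp(A^C)\quad\text{on }[\tfrac78,1]\times\R^3
\end{equation}
for $j=0,1,2$. This gives a triple logarithmic blow-up rate.

Our first theorem improves both the hypothesis and the conclusion of \eqref{LZ}. Throughout, $f_\pm=\max(\pm f,0)$.

\begin{thm}\label{thm1}
Let $(v,H,\Pi)$ be a classical solution of \eqref{mhd} on $[-1,1]\times\R^3$. Suppose that, for some $A\ge2$,
\begin{equation}\label{hyp1}
\|v\|_{L^\infty_tL^3_x}\le A,\qquad \|\Pi_+\|_{L^\infty_tL^{3/2}_x}\le A^2,\qquad \|H(-1)\|_{L^3}\le A.
\end{equation}
Then for every $j\ge0$,
\[
|\nabla^j(v,H)(t,x)|\le C_j\exp\big((j+1)\exp(A^C)\big),\qquad (t,x)\in[0,1]\times\R^3,
\]
where $C$ is an absolute constant and $C_j$ depends only on $j$.
\end{thm}

\begin{remark}
By \eqref{press} and the Calder\'on--Zygmund inequality, the hypothesis of \eqref{LZ} implies \eqref{hyp1} with $CA$ in place of $A$. In the other direction, $v$ and $\Pi$ do not control $\|H\|_{L^3}$ at a fixed time. In cylindrical coordinates $(\varrho,\theta,x_3)$, take $v=0$ and the thin flux tube
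\[
H=w^{-1}f\big((\varrho-1)/w,\,x_3/w\big)e_\theta,\qquad 0\ne f\in C_c^\infty(\R^2),\quad w\to0.
\]
Then $\|H\|_{L^2}\simeq1$ and $(H\cdot\nabla)H=-|H|^2e_\varrho/\varrho$. Hence $|\Pi|\le C|x|^{-2}*|H|^2$, which is bounded in $L^{3/2}_{\rm loc}$ because $|H|^2$ is an average of uniform measures on circles. Also $|\Pi|\le C|x|^{-3}$ for $|x|\ge4$. Thus $\|\Pi\|_{L^{3/2}}$ stays bounded, while $\|H\|_{L^3}\simeq w^{-1/3}$.
\end{remark}

\begin{thm}\label{thm2}
There is an absolute constant $c>0$ such that every classical solution on $[-1,1)\times\R^3$ which blows up at $t=1$ satisfies
\[
\limsup_{t\to1^-}\frac{\|v(t)\|_{L^3}+\|\Pi_+(t)\|_{L^{3/2}}}{\big(\log\log\frac1{1-t}\big)^c}=+\infty.
\]
\end{thm}

Both theorems follow from a sharper result. In it the strong norms are needed at one time only, and they enter through a single exponential.

\begin{thm}\label{thm3}
Let $t_0\in[0,1]$ and $M\ge2$. Let $(v,H,\Pi)$ be a classical solution on $[-1,t_0]\times\R^3$ with
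\begin{equation}\label{hyp3}
\|v\|_{L^\infty_tL^{3,\infty}_x}\le M,\qquad\|H(-1)\|_{L^{3,\infty}}\le M.
\end{equation}
Assume one of the following two conditions:
\begin{itemize}
\item[\rm(P)] $\int_{B_r(y)}\Pi(t,x)\,dx\le M^2r$ for all $t\in[-1,t_0]$, $y\in\R^3$ and $r>0$;
\item[\rm(B)] $\|H(t)\|_{\dot B^{-1}_{\infty,\infty}}\le M$ for all $t\in[-1,t_0]$.
\end{itemize}
Put $\cN(t)=1+\int_{\R^3}\big(|v(t)|^3+\Pi_+(t)^{3/2}\big)dx$. Then for every $j\ge0$,
\begin{equation}\label{main}
\|\nabla^j(v,H)(t_0)\|_{L^\infty}\le C_j\exp\big((j+1)\,e^{M^C}\cN(t_0)\big).
\end{equation}
If a classical solution satisfies these hypotheses on $[-1,1)$ and blows up at $t=1$, then
\begin{equation}\label{lograte}
\cN(t)\ge e^{-M^C}\log\frac1{1-t}\qquad\text{for all $t$ close to }1.
\end{equation}
\end{thm}

\begin{remark}
Condition (P) bounds signed averages of $\Pi$, and only from above. It follows from a bound for $\Pi_+$ in $L^{3/2,\infty}$. Condition (B) uses the largest critical space, which contains $BMO^{-1}$. The estimate \eqref{lograte} is an MHD counterpart of the rate in \cite{BP}.
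\end{remark}

\begin{remark}
Two stronger statements are not proved here. One is Theorem \ref{thm1} with a single exponential; \eqref{main} gives this only for fixed $M$. The other is regularity under the bound on $v$ alone. We also do not optimize $C$. For $H=0$, Theorem \ref{thm1} is contained in \cite{LM}.
\end{remark}

\subsection{New ingredients of the proof}

The known quantitative arguments begin with local energy estimates that follow from the $L^3$ bound on all the unknowns. Under (P) these are not available, and our first task is to prove the scaled energy bound
\begin{equation}\label{E}
\sup_{t\in I}\int_{B_r(y)}|U|^2\,dx+\int_I\int_{B_r(y)}|\nabla U|^2\,dx\,dt\le Kr
\end{equation}
for all $y\in\R^3$, $r>0$ and all time intervals $I$ with $|I|\le r^2$. The constant $K$ must be polynomial in $M$.

\begin{prop}\label{propE}
Under the hypotheses of Theorem \ref{thm3}, with $M$ larger than an absolute constant, \eqref{E} holds on $[-1,t_0]$ with $K=M^{30}$.
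\end{prop}

Testing \eqref{press} with radial functions, as in \cite{SS,NY}, shows that a scaled magnetic energy is almost monotone in the radius. This alone loses a logarithm of the ratio of the radii. To remove the loss, we choose a time, a center and a radius at which the scaled energy is almost maximal. On a much larger ball the field is then almost radial. A divergence-free radial field must oscillate rapidly or concentrate in thin tubes. It therefore dissipates energy faster than the velocity can supply it. So the energy was larger shortly before, which contradicts maximality.

The second task is to show that a large velocity leaves a trace at the final time. The pressure controls only the part $H^\perp$ of $H$ that is tangent to the spheres about a given center, so the trace has to be found in $v$ and $H^\perp$.

\begin{prop}\label{propT}
There are absolute constants $a,K_0$ with the following property. Let $K\ge K_0$ and $R=K^a$. Suppose that a classical solution on $[-3,0]\times\R^3$ satisfies \eqref{E} and $\|v\|_{L^\infty_tL^{3,\infty}_x}\le K$. If $|v|\ge\frac14$ at some point of $[-\frac12,0]\times B_1$, then
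\[
\int_{B_R}\big(|v(0,x)|^2+|H^\perp(0,x)|^2\big)\,dx\ge e^{-R}.
\]
\end{prop}

The proof follows the scheme of Tao \cite{Tao}. We save an exponential by the device of Liu and Meng \cite{LM}, namely passing to an outermost point of concentration while keeping a margin in time. As in \cite{LZ}, the field $H$ itself is one of the unknowns in the Carleman inequalities. Two further points are needed. First, concentration is defined through the velocity alone. There are then only polynomially many regions of concentration, even though $H$ need not lie in $L^{3,\infty}$. Second, we prove a backward uniqueness estimate in a single ball that tolerates large zeroth order coefficients. It keeps the whole argument within polynomial distance of the center that defines $H^\perp$.

\subsection{Notations}
\begin{enumerate}
\item $B_r(y)$ is the ball with center $y$, $B_r=B_r(0)$, and $Q_r(t,y)=[t-r^2,t]\times B_r(y)$. We write $Q_r=Q_r(0,0)$, $\omega=\nabla\times v$ and $J=\nabla\times H$.
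\item $f^\perp=f-(f\cdot x)x/|x|^2$ is the tangential part of a vector field $f$.
\item $C,c>0$ denote absolute constants that may change from line to line. The symbol $K^{O(1)}$ denotes a quantity bounded by $K^C$. The parameters $K$ and $M$ are taken larger than absolute constants whenever needed.
\item $\Phi$ is a smooth nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We set $\phi_R(x)=\Phi(|x|/R)$ and $\phi=\phi_1$.
\item $\eta_\ell$ is a standard nonnegative mollifier supported in $B_\ell$. The only property of the Besov norm that we use is $\|\eta_\ell*f\|_{L^\infty}\le C\ell^{-1}\|f\|_{\dot B^{-1}_{\infty,\infty}}$.
\item For the weak $L^3$ norm we use the following bounds, valid for measurable sets $\Omega$:
\begin{equation}\label{weak}
\int_\Omega|f|^2\le C\|f\|_{L^{3,\infty}}^2|\Omega|^{1/3},\qquad\|f\|_{L^{5/2}(B_r(y))}\le Cr^{1/5}\|f\|_{L^{3,\infty}}.
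\end{equation}
\item $\cM=\sup_{t,y,r}r^{-1}\int_{B_r(y)}|U(t)|^2\,dx$. It is finite for a classical solution on a compact time interval, and it is invariant under \eqref{scale}.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec2} collects the Carleman inequalities, an $\varepsilon$-regularity lemma and the monotonicity formula. Section \ref{sec3} deduces the theorems from Propositions \ref{propE} and \ref{propT}. These two propositions are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Quantitative Carleman inequalities}

Let $L=\partial_s+\Delta$. The first two lemmas are due to Tao.

\begin{lem}[{\cite[Lemma 4.1]{Tao}}]\label{lemgen}
Let $u(s,x)$ be a smooth $\R^m$-valued function with compact support in $x$. Let $g$ be smooth and $F=\partial_sg-\Delta g-|\nabla g|^2$. Then
\[
\partial_s\int\Big(|\nabla u|^2+\frac12F|u|^2\Big)e^g\,dx\ge\int\Big(\frac12(LF)|u|^2+2D^2g(\nabla u,\nabla u)-\frac12|Lu|^2\Big)e^g\,dx.
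\]
\end{lem}

\begin{lem}[{\cite[Proposition 4.3]{Tao}}]\label{lemuc}
There is an absolute constant $C_0$ with the following property. Let $r^2\ge4000T$, and let $u:[0,T]\times\overline{B_r}\to\R^m$ be smooth with
\[
|Lu|\le(C_0T)^{-1}|u|+(C_0T)^{-1/2}|\nabla u|.
\]
Then for $0<s_1\le s_0<T/10000$,
\begin{align*}
\int_{s_0}^{2s_0}\!\!\int_{B_{r/2}}T^{-1}|u|^2e^{-\frac{|x|^2}{4s}}\,dx\,ds
&\le Ce^{-\frac{r^2}{500s_0}}\int_0^T\!\!\int_{B_r}\big(T^{-1}|u|^2+|\nabla u|^2\big)dx\,ds\\
&\quad+C\Big(\frac{es_0}{s_1}\Big)^{Cr^2/s_0}\int_{B_r}|u(0,x)|^2e^{-\frac{|x|^2}{4s_1}}\,dx.
\end{align*}
\end{lem}

Lemma \ref{lemuc} is stated in \cite{Tao} for $m=3$. Its proof rests on Lemma \ref{lemgen} and does not depend on $m$; we use $m=6$. Next comes the backward uniqueness estimate in a ball.

\begin{lem}\label{lembu}
Let $0<\sigma_0\le T\le1$, $\Lambda\ge1$ and $d=1+16\sigma_0^{-2}$. Let $\rho\ge\max(d,C\Lambda^2)$ with $C$ sufficiently large. Suppose that $W:[0,T]\times B_\rho\to\R^m$ is smooth and
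\[
|W|+|\nabla W|\le\Lambda,\qquad|LW|\le\tfrac13|\nabla W|+\Lambda|W|.
\]
Then
\[
\int_0^{T-\sigma_0}\!\!\int_{B_{\rho-d+1}}|W|^2\,dx\,ds\le e^{-\rho/2}+e^{\rho^2}\int_{B_{\rho-1}}|W(0,x)|^2\,dx.
\]
\end{lem}

\begin{proof}
Put $\sigma=T-s$, $\theta=\sigma^2/16$ and $g=\theta(\rho^2-|x|^2)$. With primes denoting $s$-derivatives,
\[
F=\theta'(\rho^2-|x|^2)+6\theta-4\theta^2|x|^2,\qquad LF=\theta''(\rho^2-|x|^2)-8\theta\theta'|x|^2-24\theta^2.
\]
Therefore, on $B_{\rho-1}$,
\[
LF+\tfrac12F=\frac{2-\sigma}{16}(\rho^2-|x|^2)+\theta(\sigma-2\theta)|x|^2+3\theta(1-8\theta)\ge\frac\rho{16}.
\]
Also $2D^2g=-4\theta\,\mathrm{Id}\ge-\frac14\mathrm{Id}$.

Let $u=\chi W$, where $\chi$ is a cutoff supported in $B_{\rho-1}$ and equal to $1$ on $B_{\rho-2}$, with derivatives bounded by absolute constants. With $\Sigma=B_{\rho-1}\setminus B_{\rho-2}$ we have
\[
\tfrac12|Lu|^2\le\tfrac16|\nabla u|^2+\tfrac32\Lambda^2|u|^2+C\Lambda^2\mathbf 1_\Sigma,
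\]
and $g\le\rho/4$ on $\Sigma$. Let $\mathcal E(s)=\int(|\nabla u|^2+\frac12F|u|^2)e^g\,dx$. Lemma \ref{lemgen} gives
\[
(e^{s/2}\mathcal E)'\ge e^{s/2}\int\Big(\frac14|\nabla u|^2+\frac\rho{32}|u|^2-\frac12|Lu|^2\Big)e^g\,dx\ge\int|u|^2e^g\,dx-C\Lambda^2\rho^3e^{\rho/4}.
\]
At $s=T$ both $g$ and $F$ vanish, so $\mathcal E(T)\le C\Lambda^2\rho^3$. At $s=0$ we have $-F\le\rho^2$ and $g\le\rho^2/16$ on $B_\rho$. Integrating in $s$, we obtain
\[
\int_0^T\!\!\int|u|^2e^g\,dx\,ds\le C\Lambda^2\rho^3e^{\rho/4}+\rho^2e^{\rho^2/16}\int_{B_{\rho-1}}|W(0,x)|^2\,dx.
\]
For $s\le T-\sigma_0$ and $|x|\le\rho-d+1$ we have $u=W$ and $g\ge\sigma_0^2(d-1)\rho/16=\rho$. The lemma follows.
\end{proof}

\subsection{Quantitative $\varepsilon$-regularity in terms of the velocity}

We record two standard estimates. Given a ball $B_r(y)$, write $\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ is given by \eqref{press} with $U$ restricted to the ball. The Calder\'on--Zygmund inequality and a dyadic summation give, for $1<p<\infty$,
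\begin{equation}\label{split}
\|\Pi_1\|_{L^p}\le C_p\|U\|_{L^{2p}(B_r(y))}^2,\qquad|\nabla\Pi_2|\le C\cM r^{-3}\quad\text{on }B_{2r/3}(y).
\end{equation}
By the Gagliardo--Nirenberg inequality, \eqref{E} implies
\begin{equation}\label{103}
\iint_{Q_r(z)}|U|^{10/3}\le C(Kr)^{5/3}.
\end{equation}

The next lemma is the Caffarelli--Kohn--Nirenberg criterion for \eqref{mhd}. See \cite{HX2,MNS}, and \cite[Section 2.2]{LZ} for this form. Subtracting a function of time from $\Pi$ does not change the equations.

\begin{lem}\label{lemckn}
There is an absolute constant $\varepsilon_*>0$ with the following property. If a smooth solution in $Q_r(z)$ satisfies
\[
r^{-2}\iint_{Q_r(z)}\big(|U|^3+|\Pi-c(t)|^{3/2}\big)\le\varepsilon_*
\]
for some function $c(t)$, then $|\nabla^jU|\le C_jr^{-j-1}$ in $Q_{r/8}(z)$ for all $j\ge0$.
\end{lem}

Qualitative criteria involving only the velocity are known, see \cite{WZ2}. We need one with polynomial constants.

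\begin{lem}\label{lemeps}
There is an absolute constant $b\ge128$ with the following property. Let a classical solution satisfy \eqref{E}, with $K$ large, on a time slab containing $Q_r(z)$. If
\[
\epsilon:=r^{-3}\iint_{Q_r(z)}|v|^2\le K^{-b},
\]
then $|\nabla^jU|\le C_j(K^b/r)^{j+1}$ on $Q_{rK^{-b}}(z)$ for all $j\ge0$, and $r|v(z)|\le K^b\epsilon^{1/6}$.
\end{lem}

\begin{proof}
We may take $r=1$ and $z=(0,0)$. Put $\theta=K^{-8}$ and $\ell=\theta^2$, so that $\epsilon\le\ell^8$. The kernel of $\eta_\ell*\nabla e^{s\Delta}$ is bounded by $C(\ell+|x|)^{-4}$, uniformly in $s>0$. Apply Duhamel's formula from time $-1$ to $\partial_tH-\Delta H=\nabla\times(v\times H)$. By \eqref{E}, on $Q_{1/4}$,
\[
|\eta_\ell*H|\le CK^{1/2}+C\ell^{-4}\iint_{Q_1}|v||H|+C\sup_t\int_{|y|>1}\frac{|U|^2}{|y|^4}\,dy\le CK.
\]
Moreover $\iint_{Q_\theta}|H-\eta_\ell*H|^2\le\ell^2\iint_{Q_{2\theta}}|\nabla H|^2\le2\ell^2K\theta$. Hence $\iint_{Q_\theta}|U|^2\le C\theta^5K^2$. Interpolation with \eqref{103} gives $\iint_{Q_\theta}|U|^3\le C\theta^{5/2}K^{7/4}$.

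Split the pressure at $B_\theta$ and put $\vartheta=\theta/K$. By \eqref{split},
\[
\vartheta^{-2}\iint_{Q_\vartheta}\big(|U|^3+|\Pi-\Pi_2(t,0)|^{3/2}\big)\le CK^{15/4}\theta^{1/2}+CK^{3/2}(\vartheta/\theta)^{9/2}\le CK^{-1/4}.
\]
Lemma \ref{lemckn} now yields $|\nabla^jU|\le C_j\vartheta^{-j-1}$ on $Q_{\vartheta/8}$, which is the first assertion.

Splitting the pressure with a smooth cutoff at radius $\vartheta/8$ shows that $|\nabla\Pi|\le K^{O(1)}$ on $Q_{\vartheta/32}$. By \eqref{mhd}, $v$ is then Lipschitz in $(t,x)$ on this cylinder, with constant $K^{O(1)}$. Let $\alpha=|v(0,0)|\le C\vartheta^{-1}$. For a suitable absolute $C$ and $h=\alpha K^{-C}$, we get $|v|\ge\alpha/2$ on $[-h,0]\times B_h\subset Q_{\vartheta/32}$. Thus $\epsilon\ge\alpha^2h^4=\alpha^6K^{-4C}$, and the second assertion holds for large $b$.
\end{proof}

\subsection{A monotonicity formula and radial magnetic fields}

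Fix a time and a center, which we take to be the origin. Define the scale-invariant quantities
\[
G(R)=\frac1R\int\phi_R\big(|H|^2-|v|^2-\Pi\big)\,dx,\qquad P(R)=\frac1R\int\phi_R\,\Pi\,dx.
\]
The following lemma is a smoothed form of the identities in \cite{SS,NY}.

\begin{lem}\label{lemmono}
We have $|G(R)|+|P(R)|\le C\cM$. For $0<R_1<R_2$,
\begin{multline}\label{mono}
G(R_1)+\int_{2R_1\le|x|\le R_2}\frac{|H^\perp|^2}{|x|}\,dx+2\int_{R_1}^{R_2}P_-\frac{dR}R\\
\le G(R_2)+2\int_{R_1\le|x|\le2R_2}\frac{|v|^2}{|x|}\,dx+2\int_{R_1}^{R_2}P_+\frac{dR}R.
\end{multline}
\end{lem}

\begin{proof}
The first claim follows from \eqref{press} and $|\nabla^2\Delta^{-1}\phi_R|\le C(1+|x|/R)^{-3}$.

Put $\zeta(\sigma)=-\sigma\Phi'(\sigma)$ and $\zeta_R=\zeta(|x|/R)=R\partial_R\phi_R$. The field $x\phi_R$ is the gradient of a compactly supported function, whose Hessian is $\phi_R\delta_{ij}-\zeta_Rx_ix_j/|x|^2$. Test $\Delta\Pi=\partial_i\partial_j(H_iH_j-v_iv_j)$ with this function. With $X=|H|^2-|v|^2-\Pi$, the result is
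\[
\int\phi_R(X-2\Pi)\,dx=\int\zeta_R\big(X-|H^\perp|^2+|v^\perp|^2\big)\,dx.
\]
Consequently
\[
RG'(R)=\frac1R\int(\zeta_R-\phi_R)X\,dx=\frac1R\int\zeta_R\big(|H^\perp|^2-|v^\perp|^2\big)\,dx-2P(R).
\]
Integrating against $dR/R$ produces the weight
\[
\int_{R_1}^{R_2}\zeta_R\frac{dR}{R^2}=\frac1{|x|}\int_{|x|/R_2}^{|x|/R_1}\zeta(\sigma)\,d\sigma.
\]
The function $\zeta$ is nonnegative and supported in $[1,2]$, and $1\le\int\zeta\le2$. So the weight lies between $0$ and $2/|x|$, vanishes outside $R_1\le|x|\le2R_2$, and is at least $1/|x|$ for $2R_1\le|x|\le R_2$. This proves \eqref{mono}.
\end{proof}

The tangential part of a divergence-free field controls the whole field in a weak norm.

\begin{lem}\label{lemrad}
Let $H$ be smooth and divergence free. For $R\ge1$ and $\varphi\in C_c^1(B_R;\R^3)$,
\[
\Big|\int H\cdot\varphi\,dx\Big|\le CR^{5/2}\|\varphi\|_{C^1}\|H^\perp\|_{L^2(B_R)}.
\]
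\end{lem}

\begin{proof}
For $x\ne0$ let $\psi(x)=-\int_1^\infty x\cdot\varphi(sx)\,ds$. This function is bounded and compactly supported in $B_R$. It satisfies $x\cdot\nabla\psi=x\cdot\varphi$ and $|\nabla\psi|\le CR^2\|\varphi\|_{C^1}/|x|$. In particular $\psi\in H^1_0(B_R)$, so $\int H\cdot\nabla\psi=0$. Since $\varphi-\nabla\psi$ is tangential,
\[
\int H\cdot\varphi\,dx=\int_{B_R}H^\perp\cdot(\varphi-\nabla\psi)\,dx.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec3}

In this section we assume Propositions \ref{propE} and \ref{propT}. We use Leray's lower bound: if a classical solution blows up at $t=1$, then
\begin{equation}\label{leray}
\|U(t)\|_{L^\infty}\ge c(1-t)^{-1/2}.
\end{equation}
Indeed, Duhamel's formula gives
\[
\|U(t')\|_{L^\infty}\le\|U(t)\|_{L^\infty}+C\int_t^{t'}(t'-s)^{-1/2}\|U(s)\|_{L^\infty}^2\,ds.
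\]
So $U$ stays bounded for a time $c\|U(t)\|_{L^\infty}^{-2}$ after $t$, and bounded solutions can be continued \cite{Wu}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Replacing $M$ by a fixed power of itself, we may assume that $M$ is large. Then \eqref{E} holds with $K=M^{30}$. Let $R=K^a$ and $\cN=\cN(t_0)$. By translation it suffices to estimate $\nabla^jU(t_0,0)$.

For $0<r\le\frac12$, the solution $U_r(t,x)=rU(t_0+r^2t,rx)$ is defined on $[-3,0]$ and obeys the same scale-invariant bounds. For this solution, the integral in Proposition \ref{propT} equals
\[
\Theta(r)=\frac1r\int_{B_{Rr}}\big(|v|^2+|H^\perp|^2\big)(t_0,x)\,dx.
\]
Let $N>4$. By Fubini's theorem, and by \eqref{E} on the ball $B_{2R/N}$,
\[
\int_{1/N}^{1/2}\Theta(r)\frac{dr}r\le2KR+R\int_{2R/N\le|x|\le R/2}\frac{|v|^2+|H^\perp|^2}{|x|}\,dx.
\]
Apply Lemma \ref{lemmono} with $R_1=R/N$ and $R_2=R/2$. We have $\int_{R_1}^{R_2}\phi_s\,s^{-2}ds\le2\min(N/R,1/|x|)\mathbf 1_{B_R}$. Hence the last integral is at most
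\[
CK+C\int_{B_R}\big(|v|^2+\Pi_+\big)\min\Big(\frac NR,\frac1{|x|}\Big)dx\le CK+C\cN^{2/3}(\log N)^{1/3},
\]
by H\"older's inequality. Choose $\log N=e^{2R}\cN$. Then some $r\in[1/N,1/2]$ satisfies
\[
\Theta(r)\le CR\big(Ke^{-2R}+e^{-4R/3}\big)<e^{-R}.
\]
By Proposition \ref{propT}, $|v_r|<\frac14$ on $[-\frac12,0]\times B_1$. Lemma \ref{lemeps} therefore applies to $U_r$ on $Q_{K^{-b}}$. Undoing the scaling, we find
\[
|\nabla^jU(t_0,0)|\le C_j(K^{2b}N)^{j+1}.
\]
This is \eqref{main}. The case $j=0$ and \eqref{leray} give \eqref{lograte}, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By H\"older's inequality, \eqref{hyp1} implies \eqref{hyp3} and (P) with $M=2A$. Moreover $\cN(t)\le1+2A^3$. Apply \eqref{main} at each $t_0\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let
\[
A(t)=2+\|H(-1)\|_{L^3}+\sup_{-1\le s\le t}\big(\|v(s)\|_{L^3}+\|\Pi_+(s)\|_{L^{3/2}}\big).
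\]
The preceding proof on $[-1,t]$ and \eqref{leray} give $(1-t)^{-1/2}\le C\exp\exp(A(t)^C)$ for $0\le t<1$. Thus $A(t)\ge(\log\log\frac1{1-t})^{2c}$ for $t$ near $1$, with an absolute $c>0$. If the upper limit in the theorem were finite, $A(t)$ would be bounded by a multiple of $(\log\log\frac1{1-t})^c$. This is a contradiction.
\end{proof}

\section{The scaled energy bound and the lower bound at the final time}\label{sec4}

\subsection{Local energy estimate}

A bound on the velocity makes the local energy estimate linear in $\cM$. Write $E(t)=\int\phi|U(t)|^2\,dx$.

\begin{lem}\label{lemen}
Let $\|v\|_{L^\infty_tL^{3,\infty}_x}\le M$. Let $I=[s_1,s_2]$ have length $\tau\le M^{-5/2}$. Then
\begin{gather}
\cD:=\sup_y\int_I\int_{B_1(y)}|\nabla U|^2\le C\cM,\label{diss}\\
E(s_2)+2\int_I\int\phi|\nabla U|^2\le E(s_1)+CM\tau^{2/5}\cM.\label{flux}
\end{gather}
\end{lem}

\begin{proof}
Test the identity
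\[
\partial_t|U|^2-\Delta|U|^2+2|\nabla U|^2+\dv\big((|U|^2+2\Pi)v-2(v\cdot H)H\big)=0
\]
with $\phi(\cdot-y)$. Split the pressure at $B_3(y)$ and subtract $\Pi_2(t,y)$, which is allowed because $\dv v=0$. Every cubic term contains a factor $v$. Use \eqref{weak}, then \eqref{split} with $p=5/3$, and then the Gagliardo--Nirenberg inequality. The terms containing derivatives of $\phi$ are bounded by
\[
CM\big(\|U\|_{L^{10/3}(B_3(y))}^2+\cM\big)\le CM\big(\cM^{2/5}\|\nabla U\|_{L^2(B_3(y))}^{6/5}+\cM\big).
\]
Their integral over $I$ is at most $CM\tau^{2/5}(\cM^{2/5}\cD^{3/5}+\cM)$. Since $M\tau^{2/5}\le1$, taking the supremum in $y$ gives $\cD\le C\cM+C\cM^{2/5}\cD^{3/5}$. As $\cD$ is finite, \eqref{diss} follows, and then \eqref{flux}.
\end{proof}

\subsection{The proof of Proposition \ref{propE}}

It is enough to prove
\begin{equation}\label{goal}
\cM\le2M^{27}.
\end{equation}
Indeed, to obtain \eqref{E} we then rescale to $r=1$, divide $I$ into $\lceil M^{5/2}\rceil$ equal parts, and apply \eqref{diss} to each part.

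Below we rescale and translate the solution several times. This preserves $\cM$ and all the hypotheses. We denote the initial time of the rescaled solution by $T_0$. By \eqref{hyp3} and \eqref{weak},
\begin{equation}\label{init}
E(T_0)\le CM^2.
\end{equation}

\medskip\noindent\textbf{The case (B).} The use of this norm to bound scaled energies goes back to \cite{SZ}. Take any time $t$ and any ball, and normalize the ball to $B_1$. Let $\tau=M^{-3}$ and $\ell=M^{-2}$, so that the last term of \eqref{flux} is at most $CM^{-1/5}\cM$.

If $t-\tau\le T_0$, apply \eqref{flux} from time $T_0$ and use \eqref{init}. Otherwise, write $H=\eta_\ell*H+(H-\eta_\ell*H)$ to get
\[
E(s)\le C\ell^{-2}M^2+C\ell^2\int_{B_3}|\nabla H(s)|^2\,dx.
\]
Then average \eqref{flux} over $s_1\in[t-\tau,t]$ and use \eqref{diss}. In both cases $E(t)\le CM^6+CM^{-1/5}\cM$. Taking the supremum over times and balls gives $\cM\le CM^6$.

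\medskip\noindent\textbf{The case (P).} Since $\phi_R$ is an average of indicator functions of balls with radii in $[R,2R]$, condition (P) gives $P(R)\le2M^2$. Let $\cF$ be the supremum of $G$ over all times, centers and radii. It is finite by Lemma \ref{lemmono}. From $R^{-1}\int\phi_R|U|^2=G+P+2R^{-1}\int\phi_R|v|^2$ we obtain
\begin{equation}\label{EF}
\cM\le\cF+CM^2,\qquad E(t)\le\cF+CM^2.
\end{equation}
So \eqref{goal} holds if $\cF\le M^{27}$. Suppose instead that $\cF>M^{27}$, and set
\[
Y=M^2\log\cF,\qquad\ell=M^{-3},\qquad\tau=M^{-8}.
\]
Then $\cM\le2\cF$ and $Y\le27M^{-25}(\log M)\cF$.

\medskip\noindent\textbf{Step 1.} \emph{An almost radial field with almost maximal energy.}
Choose a time, a center and a radius at which $G\ge\cF-1$. Rescale so that the center is $0$ and the radius is $1/\cF$, and call the time $t_*$. Apply \eqref{mono} with $R_1=1/\cF$ and $1\le R_2\le8$. By \eqref{weak} on dyadic annuli and by $P\le2M^2$, the two integrals on its right side are at most $CY$. Since $G(8)\le\cF$, we get
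\[
G(R)\ge\cF-CY\quad(1\le R\le8),\qquad\int_{2/\cF\le|x|\le8}\frac{|H^\perp|^2}{|x|}\,dx+\int_1^2P_-\frac{dR}R\le CY.
\]
Also $\int_{B_{2/\cF}}|H|^2\le2\cM/\cF\le4$. Pick $R\in[1,2]$ with $P_-(R)\le CY$, and rescale once more so that $R=1$. We keep the name $t_*$ for the rescaled time. Then
\begin{equation}\label{maxim}
E(t_*)\ge G(1)+P(1)\ge\cF-CY,\qquad\int_{B_4}|H^\perp(t_*)|^2\,dx\le CY.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Little energy is dissipated just before $t_*$.}
Let $s\in[t_*-\tau,t_*]$ with $s\ge T_0$. By \eqref{flux} and \eqref{maxim},
\[
E(s)\ge\cF-CM^{-11/5}\cF+2\int_s^{t_*}\!\!\int\phi|\nabla U|^2.
\]
In view of \eqref{init}, this forces $t_*-\tau>T_0$. Put $I=[t_*-\tau,t_*]$. Comparing with \eqref{EF} and using $\int\phi|v|^2\le CM^2$, we find
\begin{equation}\label{little}
\int\phi|H(s)|^2\,dx\ge\frac\cF2\quad(s\in I),\qquad\int_I\int\phi|\nabla H|^2\le CM^{-11/5}\cF.
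\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{The energy lies at high frequencies.}
Lemma \ref{lemrad} and \eqref{maxim} give $|\eta_\ell*H(t_*)|\le C\ell^{-4}Y^{1/2}$ on $B_2$. By \eqref{weak},
\[
|\nabla\times\eta_\ell*(v\times H)(x)|\le C\ell^{-4}\|v\|_{L^2(B_\ell(x))}\|H\|_{L^2(B_\ell(x))}\le CM\ell^{-7/2}\|H\|_{L^2(B_\ell(x))}.
\]
The equation for $H$ therefore yields $\|\partial_t\eta_\ell*H\|_{L^2(B_2)}\le CM\ell^{-2}\cF^{1/2}$. Hence, for $s\in I$,
\[
\|\eta_\ell*H(s)\|_{L^2(B_2)}^2\le C\ell^{-8}Y+C(M\tau\ell^{-2})^2\cF=CM^{24}Y+CM^{-2}\cF\le\frac\cF8.
\]
Together with the first part of \eqref{little}, this shows that
\[
\frac\cF8\le\int\phi\,|H-\eta_\ell*H|^2\,dx\le\ell^2\int\big(\phi+C\ell\mathbf 1_{B_3}\big)|\nabla H|^2\,dx,\qquad s\in I.
\]
Integrate over $I$ and divide by $\ell^2$. By \eqref{little} and \eqref{diss},
\[
\tfrac18M^{-2}\cF\le CM^{-11/5}\cF+CM^{-3}\cF.
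\]
This is false for large $M$. Hence \eqref{goal} holds, and Proposition \ref{propE} is proved.\qed

\subsection{The proof of Proposition \ref{propT}}

Put $\rho=K^{a/3}$, so that $R=\rho^3$. The constant $a$ is chosen last. No exponent implicit in $K^{O(1)}$ depends on $a$, so we may assume that $\rho$ exceeds every such quantity.

The vorticity satisfies
\[
\partial_t\omega-\Delta\omega=-(v\cdot\nabla)\omega+(\omega\cdot\nabla)v+(H\cdot\nabla)J-(J\cdot\nabla)H.
\]
For $\lambda\ge1$ let $W_\lambda=(\omega,\lambda H)$. We regard $(H\cdot\nabla)J$ as a term of order zero in $H$. Wherever $|\nabla U|+|\nabla^2U|\le\Lambda$, we then have
\begin{equation}\label{ineq}
|(\partial_t-\Delta)W_\lambda|\le\big(|v|+C\Lambda/\lambda\big)|\nabla W_\lambda|+C\Lambda|W_\lambda|.
\end{equation}
For large $\lambda$, only the velocity has to be small in order for the first order coefficient to be small.

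\medskip\noindent\textbf{Step 1.} \emph{The set where the velocity is large.}
Let
\[
S=\{z\in[-1,0]\times\R^3:|v(z)|\ge\tfrac14\},
\]
and let $Z\subset\R^3$ be its spatial projection. By Lemma \ref{lemeps},
\begin{equation}\label{conc}
\iint_{Q_r(z)}|v|^2\ge r^9K^{-7b}\qquad\text{for }z\in S,\ 0<r\le1.
\end{equation}
Suppose that $x_1,\dots,x_m\in Z$ have mutual distances at least $2$. Then \eqref{conc} and \eqref{weak} give
\[
mK^{-7b}\le\int_{-2}^0\int_{\bigcup_iB_1(x_i)}|v|^2\le CK^2m^{1/3}.
\]
Thus $m\le n:=\lceil K^{11b}\rceil$, and $Z$ is covered by $n$ balls of radius $2$. In particular, the set $\{|x|:x\in Z\}$ is covered by $n$ intervals of length $4$.

\medskip\noindent\textbf{Step 2.} \emph{A large regular ball next to a point of $S$.}
Each of these intervals meets at most two of the $2n+1$ intervals $(1+3k\rho,\,1+3(k+1)\rho]$, $0\le k\le2n$. So there is $D\in[1,1+6n\rho]$ such that $Z$ does not meet $\{D<|x|\le D+3\rho\}$.

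Let $\delta=1/(2n)$ and $t_k=-\frac12-k\delta$ for $0\le k\le n$. Define
\[
h_k=\max\{|x|:(t,x)\in S,\ t\ge t_k,\ |x|\le D\}.
\]
The set on the right is compact, and it is nonempty by hypothesis. The $n+1$ numbers $h_k$ are nondecreasing, and two of them lie in the same interval of length $4$. Hence $h_{k+1}\le h_k+4$ for some $k<n$. Let $(t_*,x_*)\in S$ attain the maximum $h_k$. Then $t_*-\delta\ge t_{k+1}\ge-1$, and
\begin{equation}\label{free}
|v|<\tfrac14\quad\text{on }[t_*-\delta,0]\times\{|x_*|+4<|x|\le D+3\rho\}.
\end{equation}
Choose a unit vector $\nu$ with $x_*=|x_*|\nu$, and set
\[
T=\tfrac34\delta-t_*\le1,\quad d=1+256\delta^{-2},\quad y=x_*+(\rho+5)\nu,\quad x_\sharp=x_*+(d+5)\nu.
\]
Let $r_0=K^{-6b}$, so that $r_0^2\le\delta/4$. For $z\in[-T,0]\times B_\rho(y)$, the cylinder $Q_{r_0}(z)$ lies in the region \eqref{free}. Lemma \ref{lemeps} applies to it and gives
\begin{equation}\label{smooth}
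|v|<\tfrac14,\qquad\sum_{j\le2}|\nabla^jU|\le\Lambda=K^{O(1)}\qquad\text{on }[-T,0]\times B_\rho(y).
\end{equation}
Note also that $B_1(x_\sharp)\subset B_{\rho-d+1}(y)$ and $B_\rho(y)\subset B_R$.

\medskip\noindent\textbf{Step 3.} \emph{A lower bound inside the regular ball.}
We claim that
\begin{equation}\label{lower}
\int_{t_*-\delta/2}^{t_*}\int_{B_1(x_\sharp)}|W_1|^2\,dx\,dt\ge\exp(-K^{O(1)}).
\end{equation}
The parameter $\rho$ plays no role in this step.

Let $\gamma=(\sqrt\delta/2)^9K^{-7b}$. Let $\cT$ be the set of $t\in[t_*-\delta/4,t_*]$ for which $\int_{B_1(x_*)}|v(t)|^2\ge\gamma/2$. By \eqref{conc} and \eqref{E}, $|\cT|\ge\gamma/(2K)$. Put $R_1=K^2/\gamma$. Apply the Sobolev inequality and the div--curl identity to $\phi_{R_1}(\cdot-x_*)v$. By \eqref{E}, this gives
\[
\|v(t)\|_{L^2(B_1(x_*))}\le C\|\omega(t)\|_{L^2(B_{2R_1}(x_*))}+C(K/R_1)^{1/2}.
\]
With $R_2=2R_1+d+5$, it follows that
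\begin{equation}\label{vort}
\int_{B_{R_2}(x_\sharp)}|\omega(t)|^2\,dx\ge c\gamma\qquad\text{for }t\in\cT.
\end{equation}

Next we find a time in $\cT$ near which the solution is regular on $B_r(x_\sharp)$, where $r=20R_2$. Let $f(t)=\int_{B_{r+1}(x_\sharp)}|v(t)|^{10/3}\,dx$. Covering by unit cylinders and using \eqref{103}, we have $\int_{-2}^0f\le K^{O(1)}$. For $0<\ell\le1$, Fubini's theorem gives
\[
\int_{\cT}\int_{t-\ell^2}^tf(s)\,ds\,dt\le\ell^2\int_{-2}^0f.
\]
So some $t'\in\cT$ satisfies $\int_{t'-\ell^2}^{t'}f\le\ell^2K^{O(1)}$, with an exponent independent of $\ell$. By H\"older's inequality,
\[
\ell^{-3}\iint_{Q_\ell(t',x)}|v|^2\le\ell^{1/5}K^{O(1)}\qquad\text{for all }x\in B_r(x_\sharp).
\]
Take $\ell=K^{-C}$ so small that the right side is at most $K^{-b}$. By Lemma \ref{lemeps}, the derivatives $\nabla^jU$ with $j\le3$ are bounded by $K^{O(1)}$ on $[t'-\ell^2K^{-2b},t']\times B_r(x_\sharp)$. The vorticity equation gives the same kind of bound for $\partial_t\omega$.

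We can therefore choose $\tau=K^{-C}$, with $2\tau\le\min(\delta/4,\ell^2K^{-2b})$, so that two properties hold. First, \eqref{vort} remains true on all of $[t'-2\tau,t']$, with a smaller $c$. Second, by \eqref{ineq}, for each $t\in[t'-\tau,t']$ the function
\[
u(s,x)=W_1(t-s,x_\sharp+x),\qquad(s,x)\in[0,\tau]\times\overline{B_r},
\]
satisfies the hypotheses of Lemma \ref{lemuc}, with time interval $[0,\tau]$.

Apply that lemma with $s_0=\tau/20000$ and $s_1=q^{-2}$, where $q=r^2/s_0$. We have $K\le q\le K^{O(1)}$ and $s_1\le s_0$. By \eqref{vort}, the left side is at least $c\gamma e^{-q/1600}$. The first term on the right is at most $K^{O(1)}e^{-q/500}$, and can be absorbed. Splitting the last integral at $|x|=1$, we obtain
\[
e^{-q}\le e^{Cq\log q}\Big(\int_{B_1(x_\sharp)}|W_1(t)|^2\,dx+K^{O(1)}e^{-q^2/4}\Big).
\]
Hence $\int_{B_1(x_\sharp)}|W_1(t)|^2\ge e^{-q^2}$. Integrating over $t\in[t'-\tau,t']$ proves \eqref{lower}.

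\medskip\noindent\textbf{Step 4.} \emph{Propagation to the final time.}
Take $\lambda=C\Lambda$ with $C$ large. By \eqref{ineq} and \eqref{smooth}, the function $W(s,x)=W_\lambda(-s,y+x)$ satisfies the hypotheses of Lemma \ref{lembu} on $[0,T]\times B_\rho$, with $\sigma_0=\delta/4$ and with $K^{O(1)}$ in place of $\Lambda$. The region in \eqref{lower} corresponds to a subset of $[0,T-\sigma_0]\times B_{\rho-d+1}$, and $|W_\lambda|\ge|W_1|$. Therefore
\[
\exp(-K^{O(1)})\le e^{-\rho/2}+e^{\rho^2}\int_{B_{\rho-1}(y)}|W_\lambda(0,x)|^2\,dx.
\]
Now fix $a$ so large that all earlier requirements on $\rho$ hold and the left side exceeds $2e^{-\rho/2}$. Then some $x'\in B_{\rho-1}(y)$ satisfies
\[
|\nabla v(0,x')|+|H(0,x')|\ge e^{-2\rho^2}.
\]

\medskip\noindent\textbf{Step 5.} \emph{Conversion to $v$ and $H^\perp$.}
Let $\ell=e^{-3\rho^2}$. By \eqref{smooth}, mollification at scale $\ell$ changes $\nabla v(0,x')$ and $H(0,x')$ by at most $\ell\Lambda$ each. Apply the Cauchy--Schwarz inequality to $v$ and Lemma \ref{lemrad} to $H$. This gives
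\[
\tfrac12e^{-2\rho^2}\le|\nabla\eta_\ell*v(0,x')|+|\eta_\ell*H(0,x')|\le CR^{5/2}\ell^{-4}\big\|(v,H^\perp)(0)\big\|_{L^2(B_R)}.
\]
We conclude that
\[
\int_{B_R}\big(|v(0,x)|^2+|H^\perp(0,x)|^2\big)\,dx\ge cR^{-5}e^{-28\rho^2}\ge e^{-\rho^3}=e^{-R}.
\]
This proves Proposition \ref{propT}.\qed

\end{document}
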